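\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

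\title{On the extension of quantum dynamical semigroups\\ from invariant subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arveson's theorem extends a single completely positive map from a von Neumann algebra $\cA\subseteq\cL(\cH)$ to $\cL(\cH)$. We study the same problem for quantum dynamical semigroups with arbitrary unbounded generators and prove two complementary results. First, all semigroups extend if $\cA$ is a direct sum of matrix algebras whose multiplicities satisfy an explicit inequality. Second, this inequality is necessary up to rounding, and no other approximately finite-dimensional algebra with finite commutant has the property, except for type I factors and possibly for algebras with the hyperfinite $\mathrm{II}_1$ factor as a summand. As an application we answer the question whether every classical Markov semigroup has a quantum extension. Every Markov chain on a countable set has one, even if all its states are instantaneous. Every state space that is not purely atomic carries a Markov semigroup that has none.
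\end{abstract}

\section{Introduction}

The Markovian evolution of a system with observable algebra $\cA$ is described by a quantum dynamical semigroup. This is a family $(T_t)_{t\ge0}$ of normal completely positive (CP) contractions on $\cA$, with $T_0=\id$ and $T_{s+t}=T_s\circ T_t$, such that $t\mapsto T_t(X)$ is ultraweakly continuous for each $X$. Often $\cA$ is a von Neumann subalgebra of $\cL(\cH)$, such as an algebra of classical observables, and $T$ is obtained from a semigroup on $\cL(\cH)$ that leaves $\cA$ invariant. For bounded generators, which have the GKLS-form \cite{GKS,Lindblad}, Hasen\"ohrl and Caro \cite{HC} found a normal form for the semigroups with an invariant atomic subalgebra. They interpret it as a list of all extensions of a given generator on $\cA$, in the spirit of Arveson's extension theorem \cite{Arveson69}. A bounded generator on any $\cA$ has at least one extension, as one sees from its Christensen--Evans form \cite{CE}.

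Diffusions, transport equations and Markov chains with unbounded rates are not of this kind. For them the existence of an extension is itself the problem:
\begin{quote}
\emph{Is every quantum dynamical semigroup on $\cA$ the restriction of a quantum dynamical semigroup on $\cL(\cH)$?}
\end{quote}
If the answer is yes, we say that $\cA\subseteq\cL(\cH)$ has the \emph{extension property}.

The best known case is $\cA=L^\infty(X,\mu)$ acting on $L^2(X,\mu)$. Here one asks which classical Markov processes occur inside quantum dynamics. This line of work began with Meyer's treatment of finite chains (see \cite{BFS} for its history), and the general question is posed by Bardet \cite{Bardet}. Extensions have been constructed for jump processes \cite{PS}, Bessel processes \cite{FM}, diffusions \cite{Fagnola} and L\'evy processes \cite{Bardet}, each time from an explicit generator or dilation. On the non-commutative side, Yashin \cite{Yashin} extended semigroups from matricial operator systems to their injective envelopes. Skeide's elementary dilations \cite{Skeide} give extensions if one may choose the representation of $\cA$, and this essentially settles the case of a properly infinite commutant. We know of no earlier result that covers all Markov chains, and of no earlier example of a semigroup without a quantum extension.

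In this work we treat the opposite case of a finite commutant, which contains the classical problem. We show that $L^\infty(X,\mu)$ has the extension property if and only if $\mu$ is purely atomic. This is an instance of a general result, Theorem \ref{thm:main}. Let $\cA$ be approximately finite-dimensional with finite commutant, and leave aside type I factors and summands isomorphic to the hyperfinite $\mathrm{II}_1$ factor. Then the extension property forces $\cA=\bigoplus_i M_{n_i}\otimes\one_{m_i}$ with finite $n_i$ and $m_i$. For such an algebra it is governed by the following inequalities, each required for every $j$ and all but finitely many $i$:
\[
m_i\ge n_i\lceil m_j/n_j\rceil\ \text{ is sufficient},\qquad m_i\ge \lfloor n_i/n_j\rfloor\, m_j\ \text{ is necessary}.
\]

Section \ref{sec:prelim} fixes the notation and recalls the case of a properly infinite commutant. In Section \ref{sec:positive} we construct extensions for direct sums of matrix algebras. Sections \ref{sec:clock} and \ref{sec:atomic} give the obstructions for non-atomic and for atomic algebras, and Section \ref{sec:main} combines the three results. In Section \ref{sec:applications} we apply them to classical processes, to the size of an ancilla, and to hybrid systems and factors. Section \ref{sec:conclusion} states what remains open.

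\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Functional analysis:}
Hilbert spaces are separable unless stated otherwise. We write $\cL(\cH)$ for the bounded operators, $\mathcal S_1(\cH)$ for the trace class, and $M_n=\cL(\C^n)$, where $\C^\infty=\ell^2$. The pre-adjoint of a normal map $\Psi$ is $\Psi_*$. For a countable index set, \emph{almost all} means all but finitely many. We use two standard facts. A dense subspace of $\cH$ has dense intersection with every closed subspace of finite codimension. Every normal state on an abelian von Neumann algebra in $\cL(\cH)$ is a vector state.

\paragraph{CP-maps and semigroups:}
We set $\Ad_C(X)=C^\dagger XC$ and write $\Psi\preceq\Phi$ if $\Phi-\Psi$ is CP. Let $\Phi(X)=V^\dagger(X\otimes\one)V$ be a Stinespring representation of a normal CP-map on $\cL(\cH)$. Then
\begin{equation}\label{eq:RN}
\Ad_C\preceq\Phi\quad\Longleftrightarrow\quad C=(\one\otimes\langle u|)V\ \text{ for some vector $u$ with }\|u\|\le1 .
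\end{equation}
If $\Phi$ is unital and $\Phi(Y^\dagger Y)=\Phi(Y)^\dagger\Phi(Y)$, then expanding the square shows
\begin{equation}\label{eq:mult}
(Y\otimes\one)V=V\Phi(Y),\qquad\text{and hence}\qquad YC=C\Phi(Y)\ \text{ whenever }\Ad_C\preceq\Phi .
\end{equation}
In particular, if $\Phi$ fixes a projection $p$, then it restricts to a map on $\cL(p\cH)$.

A unital quantum dynamical semigroup is called a \emph{Markov semigroup}. The pre-adjoint of a quantum dynamical semigroup is strongly continuous, and continuity need only be checked at $t=0$ \cite{EN}. An \emph{extension} of a semigroup $T$ on $\cA\subseteq\cL(\cH)$ is a quantum dynamical semigroup $\Phi$ on $\cL(\cH)$ with $\Phi_t|_\cA=T_t$ for all $t$. Von Neumann algebras contain $\one$, so extensions of Markov semigroups are Markov. By Eq.~\eqref{eq:mult}, if a Markov semigroup $T$ on a direct summand $z\cA\subseteq\cL(z\cH)$ has no extension, then $T\oplus\id$ on $\cA$ has none. \emph{It therefore suffices to construct counterexamples on direct summands.}

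\paragraph{Von Neumann algebras:}
Our general reference is \cite{Takesaki}. An algebra is \emph{atomic} if, up to a unitary,
\begin{equation}\label{eq:atomic}
\cA=\bigoplus_{i\in I}M_{n_i}\otimes\one_{m_i}\quad\text{on}\quad\cH=\bigoplus_{i\in I}\C^{n_i}\otimes\C^{m_i},\qquad n_i,m_i\in\N\cup\{\infty\}.
\end{equation}
Its commutant is finite if and only if all $m_i$ are finite. We say that $\cA$ has \emph{finite blocks} if all $n_i$ and $m_i$ are finite.

If the commutant $\cA'$ is finite, then $\cA$ is semifinite. Let $\cR$ be the hyperfinite $\mathrm{II}_1$ factor. By Connes' theorem \cite{Connes}, a semifinite \emph{approximately finite-dimensional (AFD)} algebra is a countable direct sum of algebras $L^\infty(Y,\mu)\otimes\cN$, where $\cN$ is a type I factor, $\cR$, or the unique AFD factor of type $\mathrm{II}_\infty$. All algebras of type I are AFD.

A normal semifinite faithful trace $\tau$ on $\cA$ determines a trace $\tau'$ on $\cA'$ as follows. If $R:L^2(\cA,\tau)\to\cH$ is bounded and $\cA$-linear, then $R^\dagger R$ is right multiplication by some $a\in\cA$, and $\tau'(RR^\dagger)=\tau(a)$. For $\cA=L^\infty(Y,\mu)\otimes\cN$ and $\tau=\mu\otimes\Tr$, we have $\tau'(z)=\int z\kappa\,\mathrm d\mu$ for central projections $z$. The \emph{coupling function} $\kappa$ does not depend on the choice of $\mu$ in its measure class. It is finite almost everywhere if and only if $\cA'$ is finite. For $\cN=\C$ it is the spectral multiplicity.

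The following theorem is essentially the existence of elementary dilations \cite{Skeide}, and we do not claim it as new. Appendix \ref{app:infinite} contains a short proof of the form stated here.

\begin{theorem}\label{thm:infinite}
If $\cA'$ is properly infinite, then every quantum dynamical semigroup $T$ on $\cA$ has an extension of the form $\Ad_{W_t}$, where $(W_t)$ is a strongly continuous contraction semigroup on $\cH$.
\end{theorem}

\section{Results}

\subsection{Extensions for direct sums of matrix algebras}\label{sec:positive}

Each single map $T_\delta$ has a normal CP extension, and one may try to iterate it and let $\delta\to0$. This can fail in two ways. The state can escape to infinity, or the coherences that $\cA$ does not see can be destroyed in zero time. Finite blocks exclude the first failure. The following notion, a discrete-time version of the no-event semigroups in \cite{SHW}, excludes the second.

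\begin{definition}\label{def:nojump}
A \emph{no-jump family} for a quantum dynamical semigroup $T$ on $\cA\subseteq\cL(\cH)$ is a family $(C_\delta)_{\delta>0}$ of contractions on $\cH$ such that
\begin{enumerate}
\item[a)] $\Ad_{C_\delta}\preceq T_\delta$ as maps from $\cA$ to $\cL(\cH)$;
\item[b)] for every $\phi\in\cH$, $\ \sup\{\|C_\delta^n\phi-\phi\| : n\in\N,\ \delta>0,\ n\delta\le t\}\to0$ as $t\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:positive}
Let $\cA$ be atomic with finite blocks, and let $T$ be a quantum dynamical semigroup on $\cA$.
\begin{enumerate}
\item If $T$ has a no-jump family, then $T$ has an extension.
\item $T$ has a no-jump family whenever
\begin{equation}\label{eq:suff}
\text{for every } j\in I:\qquad m_i\ge n_i\lceil m_j/n_j\rceil\quad\text{for almost all } i\in I .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Nothing is assumed about the generator of $T$, and it does not appear in the proof. Compactness was used for a related purpose, in finite dimensions, in \cite{Yashin}. The operator $B_t$ below comes from the duality between an algebra and its commutant, which Gohm and Skeide \cite{GS} used to extend single maps while preserving a vector state.

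\begin{proof}
We begin with Part 1. Let $\mathbb E$ be the normal conditional expectation from $\cL(\cH)$ onto $\cA$ that deletes the off-diagonal blocks and takes normalized partial traces over the spaces $\C^{m_i}$. Define
\[
\Psi_\delta=\Ad_{C_\delta}+(T_\delta-\Ad_{C_\delta})\circ\mathbb E .
\]
This is a normal CP-map on $\cL(\cH)$ that agrees with $T_\delta$ on $\cA$, so it is a contraction. For all $n$,
\begin{equation}\label{eq:powers}
\Psi_\delta^n|_\cA=T_{n\delta},\qquad \Ad_{C_\delta^n}\preceq\Psi_\delta^n .
\end{equation}
For a unit vector $\phi$, the operator $\Psi^n_{\delta*}(\kb\phi\phi)$ is therefore the sum of $\kb{C_\delta^n\phi}{C_\delta^n\phi}$ and a positive operator of trace at most $1-\|C_\delta^n\phi\|^2$. Its trace distance from $\kb\phi\phi$ is thus at most $4\|C_\delta^n\phi-\phi\|$. By condition b), linearity and density, every $\rho\in\mathcal S_1(\cH)$ satisfies
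\begin{equation}\label{eq:modulus}
\omega_\rho(t):=\sup_{n\delta\le t}\|\Psi^n_{\delta*}(\rho)-\rho\|_1\longrightarrow0\qquad(t\to0).
\end{equation}

Fix a dyadic rational $t$ and a density matrix $\rho$. For large $k$ put $\rho_k=(\Psi_{2^{-k}*})^{2^kt}(\rho)$. For a finite set $F\subseteq I$, the projection $z_F$ onto the blocks in $F$ has finite rank and belongs to $\cA$. By Eq.~\eqref{eq:powers} and the Cauchy--Schwarz inequality,
\[
\|\rho_k-z_F\rho_kz_F\|_1\le2\sqrt{\tr[\rho_k(\one-z_F)]}=2\sqrt{\tr[\rho\,T_t(\one-z_F)]} .
\]
The right side does not depend on $k$, and it tends to $0$ as $F\uparrow I$ because $T_t$ is normal. So $(\rho_k)_k$ is relatively compact in trace norm.

Since $\mathcal S_1(\cH)$ is separable, a diagonal argument gives a subsequence along which $(\Psi_{2^{-k}*})^{2^kt}$ converges pointwise in trace norm for every dyadic $t$. The limits $S_t$ are CP contractions. They satisfy $S_{s+t}=S_sS_t$, because multiplication of contractions is jointly continuous for pointwise convergence. Moreover $\|S_{s+t}(\rho)-S_s(\rho)\|_1\le\omega_\rho(t)$. By Eq.~\eqref{eq:modulus} they extend to a strongly continuous semigroup indexed by all $t\ge0$. Its adjoint $\Phi$ is a quantum dynamical semigroup on $\cL(\cH)$. It agrees with $T$ on $\cA$ at dyadic times by Eq.~\eqref{eq:powers}, and at all times by continuity.

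For Part 2 we first work in the standard representation. Take a faithful normal state $\varphi_0$ on $\cA$, and let $\varphi$ be the normalization of $\int_0^\infty e^{-s}\varphi_0\circ T_s\,\mathrm ds$. This is a faithful normal state with $\varphi\circ T_t\le e^t\varphi$. Let $\cK$ be its GNS space, with cyclic vector $\Omega$. The multiplicity of block $i$ in $\cK$ is $n_i$. By the Kadison--Schwarz inequality,
\[
B_tX\Omega=e^{-t/2}T_t(X)\Omega
\]
defines a contraction semigroup on $\cK$. It is weakly continuous, hence strongly continuous, and so is its adjoint. For $X_a,Y\in\cA$ and $\phi_a\in\cK$, the Cauchy--Schwarz inequality for the CP-map $T_t$ gives
\begin{align*}
\Big|\Big\langle Y\Omega,\sum_aX_aB_t^\dagger\phi_a\Big\rangle\Big|^2
&=e^{-t}\Big|\sum_a\langle\Omega,T_t(Y^\dagger X_a)\phi_a\rangle\Big|^2\\
&\le e^{-t}\varphi(T_t(Y^\dagger Y))\sum_{a,b}\langle\phi_a,T_t(X_a^\dagger X_b)\phi_b\rangle
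\le\|Y\Omega\|^2\sum_{a,b}\langle\phi_a,T_t(X_a^\dagger X_b)\phi_b\rangle .
\end{align*}
Taking the supremum over $\|Y\Omega\|\le1$ shows that $\Ad_{B_t^\dagger}\preceq T_t$ on $\cA$.

Next let $e$ be a projection of finite corank in the commutant of $\cA$ on $\cK$. We claim that $C_\delta=eB_\delta^\dagger|_{e\cK}$ is a no-jump family on $e\cK$. Condition a) holds because $X\mapsto eXe$ is dominated by $X\mapsto X$ on $\cA$. Let $G$ be the generator of $B^\dagger$. For $w\in\operatorname{dom}(G)\cap e\cK$ we have $\|C_\delta w-w\|\le\delta\|Gw\|$, and so $\|C_\delta^nw-w\|\le n\delta\|Gw\|$. These vectors are dense in $e\cK$, since $e\cK$ has finite codimension. This gives condition b).

Finally, split $\cH=\bigoplus_{l\ge1}\cH^{(l)}$ into $\cA$-invariant subspaces, where block $i$ has multiplicity
\[
m_i^{(l)}=\min\{n_i,\max\{0,m_i-(l-1)n_i\}\}
\]
in $\cH^{(l)}$. If $\cH^{(l)}\ne0$, then $l\le\lceil m_j/n_j\rceil$ for some $j$. By Eq.~\eqref{eq:suff}, $m_i^{(l)}=n_i$ for almost all $i$. So each non-zero $\cH^{(l)}$ is equivalent to a space $e\cK$ as above. The direct sum of the resulting no-jump families is a no-jump family on $\cH$.
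\end{proof}

\subsection{An obstruction for non-atomic algebras}\label{sec:clock}

A \emph{clock} for a Markov semigroup $\Phi$ is a von Neumann subalgebra $\cC\cong L^\infty(\R)$ on which $\Phi_t(f)=f(\cdot+t)$. We write $e_{[a,b)}\in\cC$ for the indicator function of $[a,b)$. A state or a unit vector is \emph{uniform on $[a,b)$} if it restricts on $\cC$ to the normalized Lebesgue measure of that interval.

\begin{lemma}\label{lem:clock}
Let $\Phi$ be a Markov semigroup on $\cL(\cH)$ with a clock $\cC$. There are operators $C_\delta$ with $\Ad_{C_\delta}\preceq\Phi_\delta$ that have the following property. Let $\rho$ be a normal state that is uniform on $[-1,0)$. For $v\in[0,1]$ and $\delta=1/n$, put $e=e_{[v-\delta,v)}$ and
\[
\bar\rho(X)=\sum_{k=0}^{n-1}\rho\big(\Phi_{v+k\delta}(eXe)\big).
\]
\begin{enumerate}
\item $\bar\rho$ is a normal state that is uniform on $[v-\delta,v)$, and $\bar\rho(C_\delta^\dagger C_\delta)\to1$ as $n\to\infty$, uniformly in $v$.
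\item If $z\in\cC'$ is a projection with $\bar\rho(z)=1$, then there is a unit vector $\psi\in ze\cH$, uniform on $[v-\delta,v)$, with $\|C_\delta\psi\|^2=\bar\rho(C_\delta^\dagger C_\delta)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Remark.} The state $\bar\rho$ describes the system just before its clock passes $v$. The lemma says that this passage is not accompanied by a jump. Otherwise a later reading of the clock would reveal the time of a jump with arbitrary precision, and a normal state does not allow this.

\begin{proof}
Fix a unit vector $w$ and Stinespring isometries $V_\delta$ of $\Phi_\delta$. Put $u_\delta=(\langle w|\otimes\one)V_\delta w$ and $C_\delta=(\one\otimes\langle u_\delta|)V_\delta$. Then $\Ad_{C_\delta}\preceq\Phi_\delta$ by Eq.~\eqref{eq:RN}, and for every $\phi$,
\[
\langle\phi,C_\delta\phi\rangle=\langle w,\Phi_\delta(\kb w\phi)\phi\rangle\longrightarrow\|\phi\|^2\qquad(\delta\to0).
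\]
The $C_\delta$ are contractions, so they converge strongly to $\one$. As $\{\rho\circ\Phi_t:0\le t\le2\}$ is norm compact,
\[
\varepsilon_\delta:=\sup_{0\le t\le2}\rho\big(\Phi_t(\one-C_\delta^\dagger C_\delta)\big)\longrightarrow0 .
\]
By Eq.~\eqref{eq:mult} we have $fC_\delta=C_\delta f(\cdot+\delta)$ for $f\in\cC$. Hence $C_\delta^\dagger C_\delta\in\cC'$, and the CP-map $\Theta=\Phi_\delta-\Ad_{C_\delta}$ satisfies
\begin{equation}\label{eq:theta}
\Theta(e_{[v,v+\delta)})=e\,(\one-C_\delta^\dagger C_\delta)\,e .
\end{equation}

Put $t_k=v+k\delta$. The projections $\Phi_{t_k}(e)=e_{[-(k+1)\delta,-k\delta)}$ partition $[-1,0)$. It follows that $\bar\rho$ is a state and that it is uniform on $[v-\delta,v)$. Now define
\[
\sigma=\rho\circ\Phi_2,\qquad\sigma_k=\rho\circ\Phi_{t_k}\circ\Theta\circ\Phi_{2-t_k-\delta},\qquad\chi_k=e_{[2-(k+1)\delta,\,2-k\delta)} .
\]
Then $0\le\sigma_k\le\sigma$ and $\|\sigma_k\|\le\varepsilon_\delta$. The projections $\chi_k$ are mutually orthogonal, and $\Phi_{2-t_k-\delta}(\chi_k)=e_{[v,v+\delta)}$. For any projection $P$ of finite rank we have $\chi_k\le2P\chi_kP+2P^\perp\chi_kP^\perp$. With Eq.~\eqref{eq:theta} we obtain
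\[
\bar\rho(\one-C_\delta^\dagger C_\delta)=\sum_k\sigma_k(\chi_k)
\le2\varepsilon_\delta\sum_k\tr[P\chi_kP]+2\sum_k\sigma(P^\perp\chi_kP^\perp)
\le2\varepsilon_\delta\tr[P]+2\sigma(P^\perp).
\]
The bound does not depend on $v$. Letting first $\delta\to0$ and then $P\uparrow\one$ proves Part 1.

For Part 2, the state $\bar\rho$ is supported on $ze\cH$. The compressions of $\cC$ and of $C_\delta^\dagger C_\delta$ to this subspace generate an abelian von Neumann algebra. Let $\psi$ be a vector that implements $\bar\rho$ on it.
\end{proof}

We now build semigroups that erase information at a prescribed reading of a clock. By the lemma, this information has to be stored in the commutant, and a finite commutant has too little room.

\begin{theorem}\label{thm:nonatomic}
Let $\cA$ be AFD with finite commutant. Suppose that the centre of $\cA$ is not atomic, or that $\cA$ has a factor of type $\mathrm{II}_\infty$ as a direct summand. Then some Markov semigroup on $\cA$ has no extension.
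\end{theorem}

\begin{proof}
\emph{Step 1: the semigroups.} Suppose that $\cA$ contains $\cC=L^\infty(\R)$, and that $(\beta_t)$ is an ultraweakly continuous automorphism group of $\cA$ with $\beta_t(f)=f(\cdot+t)$ on $\cC$. Let $\Sigma\subset\R$ be a closed null set. Let $g_t\in\cC$ be the indicator function of $\{x:[x,x+t]\cap\Sigma=\emptyset\}$. Finally, let $\Lambda:\cA\to\cC$ be a normal conditional expectation such that
\begin{equation}\label{eq:compat}
g_t\,\Lambda(\beta_t(Y))=g_t\,\beta_t(\Lambda(Y))\qquad(Y\in\cA,\ t\ge0).
\end{equation}
We define normal unital CP-maps by
\begin{equation}\label{eq:reset}
T_t(Y)=g_t\,\beta_t(Y)\,g_t+(\one-g_t)\,\beta_t(\Lambda(Y)).
\end{equation}
Eq.~\eqref{eq:compat} gives $\Lambda\circ T_t=\beta_t\circ\Lambda$. Using $g_{s+t}=g_s\beta_s(g_t)$, we find
\[
T_s(T_t(Y))=g_{s+t}\beta_{s+t}(Y)g_{s+t}+\big[(g_s-g_{s+t})+(\one-g_s)\big]\beta_{s+t}(\Lambda(Y))=T_{s+t}(Y).
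\]
Since $\Sigma$ is closed and null, $g_t\uparrow\one$ as $t\downarrow0$. So $T$ is a Markov semigroup with clock $\cC$. If $v\in\Sigma$ and $e=e_{[v-\delta,v)}$, then $eg_\delta=0$, and therefore
\begin{equation}\label{eq:crossing}
e\,T_\delta(Y)\,e=e\,\beta_\delta(\Lambda(Y))\in\cC .
\end{equation}

\emph{Step 2: non-atomic centre.} After passing to a summand, $\cA$ is the tensor product of a diffuse abelian algebra with a semifinite factor $\cN$, and the coupling function is bounded by a constant $\kappa_0$. We may thus assume
\[
\cA=L^\infty(\R)\otimes\ell^\infty(\N)\otimes\cN,\qquad\tau=\text{Lebesgue}\otimes\text{counting}\otimes\Tr .
\]
Here $\Tr$ is normalized, before $\kappa_0$ is chosen, so that $\Tr(p)=1$ for some projection $p\in\cN$. Let $z_1,z_2,\dots$ be the minimal projections of $\ell^\infty(\N)$. In Step 1 take $\Sigma=\{0\}$, let $\beta$ translate the first factor, and let $\Lambda=\id\otimes\omega$ with $\omega((Y_b)_b)=\Tr(pY_1p)$.

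Assume that $T$ has an extension, and fix $d\in\N$. For $b=1,\dots,d$ choose a normal state $\rho_b$ that is supported on $z_b$ and uniform on $[-1,0)$. Apply Lemma \ref{lem:clock} with $v=0$. Since $T_t(z_be)=z_be_{[-\delta-t,-t)}$, we have $\bar\rho_b(z_b)=1$. We obtain unit vectors $\psi_b\in z_be\cH$, uniform on $[-\delta,0)$, with $\|C_\delta\psi_b\|\to1$ as $\delta\to0$. Put $q=e_{[0,\delta)}z_1p$, so that $\tau(q)=\delta$. For $Y_1,\dots,Y_d\in\cA$, domination and Eq.~\eqref{eq:crossing} yield
\begin{align}
\Big\|\sum_bY_bC_\delta\psi_b\Big\|^2&\le\sum_{b,b'}\langle\psi_b,T_\delta(Y_b^\dagger Y_{b'})\psi_{b'}\rangle\nonumber\\
&=\sum_b\frac1\delta\int_0^\delta\Lambda(Y_b^\dagger Y_b)(x)\,\mathrm dx=\sum_b\frac{\tau(qY_b^\dagger Y_bq)}{\tau(q)} .\label{eq:rowbound}
\end{align}
The terms with $b\ne b'$ vanish because $\cC$ commutes with the orthogonal projections $z_b$. A comparison of dimensions, carried out in Lemma \ref{lem:dimension}, now gives
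\[
\sum_{b=1}^d\|C_\delta\psi_b\|^2\le\frac{\tau'(e_{[0,\delta)}z_1)}{\tau(q)}\le\kappa_0 .
\]
Letting $\delta\to0$ we conclude
\begin{equation}\label{eq:index}
d\le\kappa_0 .
\end{equation}
This is a contradiction, because $d$ was arbitrary.

\emph{Step 3: the factor of type $\mathrm{II}_\infty$.} Let $\mathcal P=L^\infty(\R)\rtimes\mathbb Q$ be the crossed product by rational translations, with its conditional expectation $\mathbb E$ onto $\cC$. It is an AFD factor of type $\mathrm{II}_\infty$. By uniqueness we may assume $\cA=\mathcal P\otimes\cL(\ell^2)$, with trace $\tau=(\int\mathbb E(\cdot)\,\mathrm dx)\otimes\tr$. Here $\tau'(\one)<\infty$. Real translations commute with the action of $\mathbb Q$, so they extend to an automorphism group $\beta$ of $\cA$ that commutes with $\mathbb E\otimes\id$.

Let $\Sigma=\{0\}\cup\{2^{-k}:k\ge0\}$, and let $p_k\in\cL(\ell^2)$ be projections of rank $4^k$. For $x\in[2^{-k},2^{-k+1})$ with $k\ge1$, put $\omega_x=4^{-k}\tr[p_k\,\cdot\,]$. For all other $x$ let $\omega_x$ be one fixed normal state. Define
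\[
\Lambda(Y)(x)=\omega_x\big((\mathbb E\otimes\id)(Y)(x)\big).
\]
Eq.~\eqref{eq:compat} holds because $\omega_x$ is constant on each component of $\R\setminus\Sigma$.

If $T$ has an extension, apply Lemma \ref{lem:clock} with $v=\delta=2^{-k}$ and $z=\one$. It provides unit vectors $\psi_k$, uniform on $[0,\delta)$, with $\|C_\delta\psi_k\|\to1$ as $k\to\infty$. By Eq.~\eqref{eq:crossing}, the bound \eqref{eq:rowbound} holds for the single vector $\psi_k$ with $q=e_{[\delta,2\delta)}\otimes p_k$, the integral now running over $[\delta,2\delta)$. Since $\tau(q)=2^k$, Lemma \ref{lem:dimension} gives $\|C_\delta\psi_k\|^2\le2^{-k}\tau'(\one)\to0$. This is again a contradiction.
\end{proof}

\subsection{An obstruction for atomic algebras}\label{sec:atomic}

Atomic algebras contain no clock. Their obstruction comes from the following lemma, whose first part is a partial converse to Part 1 of Theorem \ref{thm:positive}.

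\begin{lemma}\label{lem:loss}
Let $\cA$ be atomic with all $m_i$ finite. Let $T$ be a Markov semigroup on $\cA$ that acts as the identity on at least one block, so that it fixes each element of that block. Suppose that $T$ has an extension.
\begin{enumerate}
\item $T$ has a no-jump family.
\item Let $r\in\N$, $\eta>0$, and let $\Omega\in\cH\otimes\C^r$ be a unit vector. There is $t>0$ such that the following holds for every $\delta=t/n$, $n\in\N$. There are a vector $\psi$ with $\|\psi\|\le1$ and $\|\psi-\Omega\|\le\eta$, and projections $Q_i\in M_{n_i}\otimes M_r$ of rank at most $m_i$, such that $Q=\bigoplus_iQ_i\in\cA\otimes M_r$ satisfies
\begin{equation}\label{eq:loss}
\langle\psi,(T_\delta\otimes\id)(\one-Q)\psi\rangle\le\delta/t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be an extension, and let $p$ be a minimal projection of the fixed block. It has finite rank, and $\Phi$ restricts to a Markov semigroup on $\cL(p\cH)$. The generator of the restriction has the GKLS-form $X\mapsto\Psi(X)-K^\dagger X-XK$ with a CP-map $\Psi$. By the Dyson series, the restriction of $\Phi_\delta$ dominates $\Ad_{e^{-\delta K}}$.

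If $V_\delta$ is a Stinespring isometry of $\Phi_\delta$, then $V_\delta|_{p\cH}$ is one for the restriction. So Eq.~\eqref{eq:RN} gives a vector $u_\delta$ with $\|u_\delta\|\le1$ such that $C_\delta=(\one\otimes\langle u_\delta|)V_\delta$ agrees with $e^{-\delta K}$ on $p\cH$. Condition a) of Definition \ref{def:nojump} holds by construction.

For condition b), take unit vectors $w\in p\cH$ and $\phi\in\cH$, and put $s=n\delta$. The Cauchy--Schwarz inequality for the CP contraction $\Theta=\Phi_s-\Ad_{C_\delta^n}$ gives
\[
\big|\langle w,\Phi_s(\kb w\phi)\phi\rangle-\langle e^{-sK}w,w\rangle\langle\phi,C_\delta^n\phi\rangle\big|^2\le\langle w,\Theta(\one)w\rangle=1-\|e^{-sK}w\|^2 .
\]
Apart from $\langle\phi,C_\delta^n\phi\rangle$, every quantity here depends only on $s$. Hence $\langle\phi,C_\delta^n\phi\rangle\to1$ uniformly as $s\to0$. This implies b).

For Part 2, put $\psi_l=(C_\delta^l\otimes\one)\Omega$. By b) we can choose $t$ such that $\|\psi_l-\Omega\|\le\eta$ whenever $l\delta\le t$. For $\delta=t/n$, some $l<n$ satisfies $\|\psi_l\|^2-\|\psi_{l+1}\|^2\le1/n$. Let $\psi=\psi_l$, and let $Q$ be the smallest projection in $\cA\otimes M_r$ that fixes $\psi_{l+1}$. The rank of $Q_i$ is the Schmidt rank of a vector in $(\C^{n_i}\otimes\C^r)\otimes\C^{m_i}$, so it is at most $m_i$. The map $\Xi=(T_\delta-\Ad_{C_\delta})\otimes\id$ is positive on $\cA\otimes M_r$, and $(\one-Q)\psi_{l+1}=0$. Therefore
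\[
\langle\psi,(T_\delta\otimes\id)(\one-Q)\psi\rangle=\langle\psi,\Xi(\one-Q)\psi\rangle\le\langle\psi,\Xi(\one)\psi\rangle=\|\psi_l\|^2-\|\psi_{l+1}\|^2\le\delta/t. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:atomic}
Let $\cA$ be atomic with finite commutant, and not a factor. If every Markov semigroup on $\cA$ has an extension, then $\cA$ has finite blocks and
\begin{equation}\label{eq:nec}
\text{for every } j\in I:\qquad m_i\ge\lfloor n_i/n_j\rfloor\,m_j\quad\text{for almost all } i\in I .
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} We construct semigroups that raise the rank of a state at an infinite rate, beyond what the multiplicity spaces can purify. The first is a non-spatial semigroup, a phenomenon discovered by Powers \cite{Powers}. The second is driven by a version of Kolmogorov's chain with one instantaneous state \cite{KR}.

\begin{proof}
\emph{Step 1: no block is infinite.} Suppose $n_0=\infty$ for some index $0\in I$. Identify $\C^{n_0}$ with the infinite tensor product $\mathcal G$ of qubits with reference vector $\xi=|0\rangle\otimes|0\rangle\otimes\cdots$. On the $k$-th qubit consider the semigroup of channels
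\[
S_t^k(\varrho)=e^{-2^kt}\varrho+(1-e^{-2^kt})\tr[\varrho]\,\big((1-2^{-k})\kb00+2^{-k}\kb11\big).
\]
It satisfies $\|S_t^k(\kb00)-\kb00\|_1\le2^{1-k}$ for all $t$. Hence $S_t^1\otimes\dots\otimes S_t^N\otimes\id$ converges as $N\to\infty$, uniformly in $t$, on every operator that differs from $\kb\xi\xi$ on finitely many qubits only. By density it converges on all of $\mathcal S_1(\mathcal G)$, and the limit $S_t$ is a strongly continuous semigroup of channels. Let $T$ be its adjoint on block $0$ and the identity on the other blocks.

If $T$ has an extension, apply Lemma \ref{lem:loss} with $r=1$, $\eta=1/8$ and $\Omega=\xi\otimes w$, where $w\in\C^{m_0}$ is a unit vector. The reduced density $\varrho$ of $\psi$ on $\mathcal G$ satisfies $\|\varrho-\kb\xi\xi\|_1\le1/4$. Fix $N\ge3$, and let $\varrho'$ be obtained from $\varrho$ by applying $S_\delta^k$ for all $k>N$. Then $\|\varrho'-\kb\xi\xi\|_1\le\frac14+2^{1-N}\le\frac12$. Let $a_k=\kb10$ act on the $k$-th qubit. We have
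\[
S_\delta^k\succeq e^{-2^k\delta}\id+2^{-k}(1-e^{-2^k\delta})\,a_k(\cdot)a_k^\dagger ,
\]
and so $S_\delta(\varrho)\ge\frac\delta2\sum_{k\le N}a_k\varrho'a_k^\dagger$ for small $\delta$. The vectors $a_k\xi$ are orthonormal, and $Q_0$ has rank at most $m_0$. Thus Eq.~\eqref{eq:loss} gives
\[
\frac\delta t\ge\tr[S_\delta(\varrho)(\one-Q_0)]\ge\frac\delta2\sum_{k\le N}\Big(\|(\one-Q_0)a_k\xi\|^2-\frac12\Big)\ge\frac\delta2\Big(\frac N2-m_0\Big).
\]
Since $t$ does not depend on $N$, this is impossible.

\emph{Step 2: a Markov chain.} Now let all blocks be finite, and suppose that Eq.~\eqref{eq:nec} fails for $j=0$. With $k_i=\lfloor n_i/n_0\rfloor$, there is an infinite set $J\subseteq I\setminus\{0\}$ on which $k_im_0>m_i$. Shrinking $J$, we may assume that $J_0=J\cup\{0\}$ is not all of $I$. Choose summable weights $\pi_i>0$ on $J_0$ with $\pi_0=1$, and put $\mu_i=k_i/\pi_i$ for $i\in J$. On $\ell^2(J_0,\pi)$ consider the quadratic form
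\[
f\mapsto\sum_{i\in J}k_i|f_i-f_0|^2
\]
with its maximal domain. It is closed and Markovian. It vanishes on the constants, and these span a dense subspace together with the indicators $1_i$, $i\in J$. So it is a Dirichlet form \cite{FOT}, and it defines a semigroup $\Pi_t=(p_{il}(t))$ of stochastic matrices with $p_{ii}(t)\to1$ as $t\to0$. For $i\in J$ the generator maps $1_i$ to $k_i1_0-\mu_i1_i$. Consequently
\begin{equation}\label{eq:chain}
\lim_{\delta\to0}\frac{p_{0i}(\delta)}\delta=k_i,\qquad p_{ii}(t)\ge e^{-\mu_it}\qquad(i\in J),
\end{equation}
where the second relation is Jensen's inequality for the spectral measure of $1_i$.

\emph{Step 3: the semigroup.} For $i\in J$ choose an isometry $w_i:\C^{n_0}\otimes\C^{k_i}\to\C^{n_i}$. Define unital CP-maps $\cE_i:M_{n_i}\to M_{n_0}$ and $\cD_i:M_{n_0}\to M_{n_i}$ by
\[
\cE_i(Y)=\frac1{k_i}\tr_{\C^{k_i}}[w_i^\dagger Yw_i],\qquad\cD_i(Z)=w_i(Z\otimes\one)w_i^\dagger+\frac{\tr[Z]}{n_0}(\one-w_iw_i^\dagger),
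\]
and put $\cE_0=\cD_0=\id$. The direct sums $\cE$ and $\cD$ over $J_0$ satisfy $\cE\circ\cD=\id$. On the blocks in $J_0$ let
\[
T_t=\cD\circ(\Pi_t\otimes\id)\circ\cE+e^{-\mu t}(\id-\cD\circ\cE).
\]
Here $e^{-\mu t}$ multiplies block $i\in J$ by $e^{-\mu_it}$. Its value on block $0$ is irrelevant, and we take it to be $0$. This formula is the direct sum of two semigroups, acting on the range and on the kernel of the idempotent $\cD\circ\cE$. Each $T_t$ is CP because the matrix $\Pi_t-e^{-\mu t}$ has non-negative entries, by Eq.~\eqref{eq:chain}. With the identity on the remaining blocks we obtain a Markov semigroup on $\cA$. Its component in block $0$ is
\begin{equation}\label{eq:zeroblock}
T_t(Y)_0=\sum_{i\in J_0}p_{0i}(t)\,\cE_i(Y_i).
\end{equation}

If $T$ has an extension, apply Lemma \ref{lem:loss} with $r=m_0$ and $\eta=1/(2\sqrt{m_0})$. For $\Omega$ take the product of a unit vector in $\C^{n_0}$ with a maximally entangled vector in $\C^{m_0}\otimes\C^r$. Let $\varrho$ be the reduced density of $\psi$ on $\C^{n_0}\otimes\C^r$. By Weyl's inequality for singular values, $\varrho$ has $m_0$ eigenvalues of size at least $1/(4m_0)$. Hence $\varrho_i=(\cE_{i*}\otimes\id)(\varrho)$ has $k_im_0$ eigenvalues of size at least $1/(4m_0k_i)$. For $i\in J$ their number exceeds the rank of $Q_i$. Eqs.~\eqref{eq:loss} and \eqref{eq:zeroblock} then give
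\[
\frac1t\ge\sum_{i\in J}\frac{p_{0i}(\delta)}\delta\tr[\varrho_i(\one-Q_i)]\ge\frac1{4m_0}\sum_{i\in J}\frac{p_{0i}(\delta)}{\delta k_i}.
\]
By Eq.~\eqref{eq:chain}, each term of the last sum tends to $1$ as $\delta\to0$. Since $J$ is infinite, this is a contradiction.
\end{proof}

\subsection{Algebras with the extension property}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cA\subseteq\cL(\cH)$ be a von Neumann algebra.
\begin{enumerate}
\item $\cA$ has the extension property if $\cA'$ is properly infinite, if $\cA$ is a type I factor, or if $\cA$ is atomic with finite blocks and satisfies Eq.~\eqref{eq:suff}.
\item Suppose that $\cA$ is AFD with finite commutant, and that every Markov semigroup on $\cA$ has an extension. Then $\cA$ is the direct sum of an atomic algebra and of copies of $\cR$, where either part may be absent. The atomic part is a factor, or it has finite blocks and satisfies Eq.~\eqref{eq:nec}.
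\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} Without the rounding, Eqs.~\eqref{eq:suff} and \eqref{eq:nec} are the same condition, namely that $m_i/n_i\ge m_j/n_j$ for every $j$ and almost all $i$.

\begin{proof}
A semigroup $T$ on a type I factor $M_n\otimes\one_m$ is extended by $T\otimes\id$. The other cases of Part 1 are Theorems \ref{thm:infinite} and \ref{thm:positive}. In Part 2, Theorem \ref{thm:nonatomic} shows that $\cA$ is a direct sum of semifinite AFD factors, none of type $\mathrm{II}_\infty$. Each of them is thus of type I or isomorphic to $\cR$. Theorem \ref{thm:atomic} applies to the sum of those of type I.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Quantum extensions of classical Markov semigroups}

Our first application answers the question from \cite{Bardet} mentioned in the introduction. Let $(X,\mu)$ be a $\sigma$-finite standard measure space.

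\begin{corollary}\label{cor:classical}
The algebra $L^\infty(X,\mu)\subseteq\cL(L^2(X,\mu))$ has the extension property if and only if $\mu$ is purely atomic. More generally, an abelian von Neumann algebra with finite commutant has the extension property if and only if it is atomic and, for every $j$, only finitely many atoms have multiplicity smaller than $m_j$.
\end{corollary}

\begin{proof}
If all $n_i=1$, then both Eq.~\eqref{eq:suff} and Eq.~\eqref{eq:nec} read $m_i\ge m_j$. Apply Theorem \ref{thm:main}.
\end{proof}

In concrete terms, let $(p_{ij}(t))$ be any semigroup of substochastic matrices on a countable set with $p_{ii}(t)\to1$ as $t\to0$. Then there is a quantum dynamical semigroup $\Phi$ on $\cL(\ell^2)$ with
\[
\Phi_t(\kb jj)=\sum_ip_{ij}(t)\,\kb ii\qquad\text{for all $j$ and $t$}.
\]
The chain may explode and return in any way, and all of its states may be instantaneous. Such a chain is in general not determined by its jump rates, so the result cannot be obtained by turning the rates into a GKLS-generator.

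\subsection{The size of an ancilla}

By Theorem \ref{thm:infinite}, every classical semigroup extends to $\cL(L^2(X,\mu)\otimes\C^m)$ for $m=\infty$. We now show that every value in $\N\cup\{\infty\}$ occurs as the smallest admissible $m$. Let $X_d$ consist of $d$ copies of the real line with Lebesgue measure. A particle moves to the right at unit speed and changes to the first line when it passes the origin:
\[
T_t(f)(x,b)=\begin{cases}f(x+t,1)&\text{if }x<0\le x+t,\\ f(x+t,b)&\text{otherwise.}\end{cases}
\]

\begin{corollary}\label{cor:ancilla}
Let $d,m\in\N\cup\{\infty\}$. The semigroup $T$ on $L^\infty(X_d)\otimes\one_m$ extends to $\cL(L^2(X_d)\otimes\C^m)$ if and only if $m\ge d$.
\end{corollary}

\begin{proof}
This is the semigroup \eqref{eq:reset} of Step 2 in the proof of Theorem \ref{thm:nonatomic}, with $\cN=\C$, $\kappa_0=m$, and $d$ labels in place of $\N$. So necessity is Eq.~\eqref{eq:index}.

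For sufficiency we reset the ancilla before the origin is reached, and then use it to store the label. The construction is an absorption followed by a reinsertion, as in \cite{SHW}. Write vectors as functions $\psi(x,b,l)$, where $l$ indexes a basis of $\C^m$. Let $\cH_2$ consist of the functions supported on $\{x<0,\ l\ge2\}$, and let $\cH_1=\cH_2^\perp$. We define a strongly continuous contraction semigroup $C_t$ that leaves both subspaces invariant. On $\cH_1$ it is the isometric translation by $t$ in which the labels $(b,l)=(b,1)$ become $(1,b)$ on passing the origin. This is possible because $m\ge d$. On $\cH_2$ we put
\[
(C_t\psi)(x+t,b,l)=\sqrt{1-t/|x|}\;\psi(x,b,l)\qquad(x<-t).
\]
For $s>0$ and $l\ge2$ define $K_{s,l}:\cH\to\cH_1$ by
\[
(K_{s,l}\psi)(x+s,b,1)=|x|^{-1/2}\psi(x,b,l)\qquad(x<-s),
\]
with all other components zero. Then $K_{s,l}C_t=K_{s+t,l}$, and $K_{s,l}$ vanishes on $\cH_1$. These two relations show that
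\[
\Phi_t=\Ad_{C_t}+\sum_{l\ge2}\int_0^t\Ad_{C_{t-s}K_{s,l}}\mathrm ds
\]
is a semigroup. It is unital because $\max\{0,1-t/|x|\}+\min\{t,|x|\}/|x|=1$, and it is continuous because $C_t\to\one$ strongly. Each of its Kraus operators $A$ satisfies $fA=A\,T_t(f)$ for $f\in L^\infty(X_d)$. Hence $\Phi_t(f)=\Phi_t(\one)T_t(f)=T_t(f)$.
\end{proof}

The half-lines $\{x\ge0\}\times\{b\}$ with $b\ge2$ play no role in the proof of Eq.~\eqref{eq:index} and can be deleted. For $d=2$ what remains is uniform motion on a graph shaped like the letter Y, with two incoming edges and one outgoing edge. This is a Feller semigroup that has no quantum extension to $\cL(L^2)$.

\subsection{Hybrid systems and factors}

Direct integrals of matrix algebras describe systems with a classical label and a finite quantum part. For them Theorem \ref{thm:main} gives a complete answer in the standard representation, where $m_i=n_i$.

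\begin{corollary}
A finite von Neumann algebra of type I in standard form has the extension property if and only if it is atomic.
\end{corollary}

In the block-diagonal representation, where all $m_i=1$, the picture is different. Eq.~\eqref{eq:nec} then requires $n_i<2\min_jn_j$ for almost all $i$. So the block-diagonal algebras $\C\oplus M_2\oplus M_2\oplus\cdots$ and $\bigoplus_{n\ge1}M_n$ carry Markov semigroups without extension. Both are atomic, so the normal form of \cite{HC} describes all extensions of their bounded generators. It follows that no such description can be a source of extensions for all unbounded generators.

A trivial centre does not guarantee extensions either. Factors of type I and III have the extension property in every representation. The AFD factor of type $\mathrm{II}_\infty$ has it if and only if its commutant is infinite, by Theorems \ref{thm:infinite} and \ref{thm:nonatomic}.

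\section{Conclusion}\label{sec:conclusion}

We have shown that Arveson's extension theorem does not carry over to quantum dynamical semigroups in general, and we have located where it does. For classical systems on their $L^2$-space, the dividing line runs between discrete and continuous state spaces. The commutant acts as a memory in both of our obstructions. It has to hold information that is erased at a sharply defined time, or information that leaves and returns at an infinite rate.

Our classification is complete for abelian algebras with finite commutant and for finite type I algebras in standard form. Three cases remain open. The first is the hyperfinite $\mathrm{II}_1$ factor with finite commutant, for which we have neither an extension theorem nor a counterexample. The second is the gap between Eqs.~\eqref{eq:suff} and \eqref{eq:nec}, which contains $\ell^\infty\otimes M_2$ acting on $\ell^2\otimes\C^2$. The third concerns commutants with both a finite and a properly infinite summand, where our necessary conditions apply to the finite summand but we have no sufficient one. It would also be interesting to know whether every reversible Markov semigroup on $L^\infty(X,\mu)$ has a quantum extension.

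\appendix

\section{Auxiliary Lemma}

The following dimension estimate is used in the proof of Theorem \ref{thm:nonatomic}. The traces $\tau$ and $\tau'$ are those of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:dimension}
Let $q\in\cA$ be a projection with $0<\tau(q)<\infty$, and let $z\ge q$ be a central projection. Suppose that $\phi_1,\dots,\phi_d\in\cH$ satisfy
\[
\Big\|\sum_bY_b\phi_b\Big\|^2\le\sum_b\frac{\tau(qY_b^\dagger Y_bq)}{\tau(q)}\qquad\text{for all }Y_1,\dots,Y_d\in\cA .
\]
Then $\sum_b\|\phi_b\|^2\le\tau'(z)/\tau(q)$.
\end{lemma}

\begin{proof}
Define $R_b:L^2(\cA,\tau)\to\cH$ by $R_b(Yq)=\sqrt{\tau(q)}\,Y\phi_b$ on $L^2(\cA,\tau)q$, and by $0$ on the orthogonal complement. The hypothesis says that these maps are well defined and that the row $(R_1,\dots,R_d)$ is a contraction. They are $\cA$-linear and have range in $z\cH$, so $\sum_bR_bR_b^\dagger\le z$. The operator $R_b^\dagger R_b$ is right multiplication by some $a_b\in q\cA q$, and
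\[
\tau'(R_bR_b^\dagger)=\tau(a_b)=\|R_bq\|^2=\tau(q)\|\phi_b\|^2 .
\]
Summing over $b$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:infinite}}\label{app:infinite}

We use the dilation theorem for Markov semigroups \cite{BS,MS}, \cite[Chapter 8]{ArvesonBook}. For every Markov semigroup $T$ on $\cA$ it provides a von Neumann algebra $\mathcal M\subseteq\cL(\cK)$, a Markov semigroup $\theta$ of $*$-endomorphisms of $\mathcal M$, and a projection $p\in\mathcal M$, such that $p\mathcal Mp=\cA$, $\theta_t(p)\ge p$, and $T_t(X)=p\,\theta_t(X)\,p$ for $X\in\cA$. We do not need $\cK$ to be separable.

\begin{proof}
Let $T$ first be unital. On $L^2(\R_+;\cK)$ define $(\pi(Y)f)(s)=\theta_s(Y)f(s)$ for $Y\in\mathcal M$, and let $U_t$ be the right shift. The representation $\pi$ is normal because the pre-adjoint of $\theta$ is strongly continuous. It is faithful because $\theta_s(Y)\to Y$ as $s\to0$. The semigroup law gives $\pi(Y)U_t=U_t\pi(\theta_t(Y))$. Since $\theta_t(p)\ge p$, the range of $\pi(p)$ is invariant under $U_t$. The restriction $W_t$ of $U_t$ to this range satisfies
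\begin{equation}\label{eq:elementary}
W_t^\dagger\pi(X)W_t=\pi(p\,\theta_t(X)\,p)=\pi(T_t(X))\qquad(X\in\cA).
\end{equation}

If $T$ is not unital, apply this to the Markov semigroup
\[
X\oplus\lambda\mapsto\big(T_t(X)+\lambda(\one-T_t(\one))\big)\oplus\lambda
\]
on $\cA\oplus\C$. For $z=\pi(\one\oplus0)$ we have $W_t^\dagger zW_t\le z$, and so $zW_t(\one-z)=0$. The compressions of $W_t$ to the range of $z$ thus form a contraction semigroup that satisfies Eq.~\eqref{eq:elementary}.

Choose a countable set of vectors that is separating for $\pi(\cA)$. The smallest closed subspace that contains it and is invariant under $\pi(\cA)$ and $W$ is separable. This is because $\cA$ has a countable strongly dense subalgebra and $W$ is strongly continuous. Restrict $\pi$ and $W$ to this subspace, and tensor both with the identity on $\ell^2$. Eq.~\eqref{eq:elementary} is preserved, and $\pi$ is now a faithful normal representation on a separable space with properly infinite commutant. Any two such representations are unitarily equivalent \cite[Section V.3]{Takesaki}. We can therefore transport $W$ to $\cH$.
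\end{proof}

\end{document}
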